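\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sa}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\cH}{\check H}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short proof of a cell-like resolution theorem in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of V.~Toni\'c, which contains the Edwards-Walsh Resolution Theorem.

\noindent\textbf{Theorem}: \emph{Suppose that $K$ is an $(n-1)$-connected \emph{CW}-complex, $n\geq 1$, and that $\pi_n(K)$ is an abelian group whose Bockstein basis contains $\Z_{(p)}$ for all primes $p$. If $K$ is an absolute extensor for a compactum $X$, then $X$ is the cell-like image of a compactum $Z$ with $\dim Z\leq n$ for which $K$ is again an absolute extensor.}

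\noindent The resolution is built from one fixed sequence of finite cubical complexes, by removing one primary obstruction for each cell. The proof uses no Edwards-Walsh complexes, no convergence or stability lemmas for inverse sequences, and neither the Bockstein Theorem nor the Bockstein Inequalities.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main result of \cite{To1}.

\begin{tm}[V.~Toni\'c, 2010]\label{T}
Suppose that $n\in\N$, that $G$ is an abelian group with $P_G=\PP$, and that $K$ is an $(n-1)$-connected \emph{CW}-complex with $\pi_n(K)\cong G$. If $X$ is a compactum and $X\tau K$, then there are a compactum $Z$ and a surjective map $\pi:Z\to X$ such that
\begin{enumerate}
\item[(a)] $\pi$ is cell-like,
\item[(b)] $\dim Z\leq n$, and
\item[(c)] $Z\tau K$.
\end{enumerate}
\end{tm}

Here a \emph{compactum} is a compact metrizable space, and $X\tau K$ means that each map from a closed subset of $X$ to $K$ extends over $X$. The set of primes is $\PP$, and $P_G$ consists of those $p\in\PP$ for which $\Z_{(p)}$ belongs to the Bockstein basis of $G$. By the definition of that basis,
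$$P_G=\{p\in\PP : G/\Tor G\text{ is not divisible by }p\}.$$
A map of compacta is \emph{cell-like} if its fibers have the shape of a point. For finite-dimensional fibers, such as ours, this is equivalent to their embedding as cellular sets in Euclidean spaces \cite{La}.

The case $K=K(\Z,n)$ is the classical resolution theorem.

\begin{tm}[R.~Edwards \cite{Ed}, J.~Walsh \cite{Wa}]\label{EW}
A compactum $X$ with $\dim_\Z X\leq n$ is the cell-like image of a compactum of dimension at most $n$.
\end{tm}

Toni\'c later observed \cite{To2} that, conversely, Theorem~\ref{T} can be deduced from Theorem~\ref{EW}, the Bockstein Theorem, and the next result.

\begin{tm}[A.~Dranishnikov \cite{Dr1}]\label{Dran}
If $X$ is a compactum, $K$ is a connected \emph{CW}-complex and $X\tau K$, then $\dim_{H_n(K)}X\leq n$ for all $n\in\N$.
\end{tm}

That deduction leaves the work inside the three quoted theorems. We assume none of them.

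Walsh's proof of Theorem~\ref{EW} has two steps. The first writes $X$ as a limit of polyhedra and uses Edwards-Walsh complexes to approximate the bonding maps by maps from $(n+1)$-skeleta to $n$-skeleta. The second obtains $\pi$ as a limit of maps, under recursively chosen metric estimates. The proof in \cite{To1} follows this plan, and also changes the inverse sequence at each stage. In \cite{To2} the Edwards-Walsh complexes are removed from that proof. Both versions, however, rely on \cite[Lemma~4.4]{To1}, which represents $X$ by a sequence with simplicial bonding maps, and S.~Marde\v si\'c \cite{Ma} has shown that such a representation need not exist. A more recent proof of Theorem~\ref{EW}, by L.~Rubin and V.~Toni\'c \cite{RT}, attaches milder complexes to the polyhedra and then runs a recursion in the Hilbert cube. It also covers $\Z/p$- and $\mathbb{Q}$-resolutions, which we do not consider.

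We keep the two steps of Edwards and Walsh, and their reason why the fibers are cell-like. As in \cite{AJR} and \cite{RT}, we place $X$ in the Hilbert cube. The simplifications are these.
\begin{enumerate}
\item[$\diamond$] The polyhedra and their cell structures are given by a formula at the outset and are never changed.
\item[$\diamond$] The first step (Theorem~\ref{Ed}) is an induction on cells, using only the primary obstruction and the continuity of \v Cech cohomology. Nothing is attached to the polyhedra.
\item[$\diamond$] In the second step, $Z$ is a closed subset of a product $X\times W$ and $\pi$ is the projection. So no convergence has to be proved, and the fibers can be read from the definition.
\end{enumerate}

We use the following classical facts, together with cellular approximation and the Hurewicz Theorem.
\begin{enumerate}
\item[(F1)] CW-complexes are absolute neighborhood extensors for compacta. Hence the homotopy extension theorem applies to maps of compacta into them, the relation $X\tau K$ depends only on the homotopy type of $K$, and it holds when $K$ is contractible \cite{Hu}.

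\item[(F2)] A compactum $Z$ has $\dim Z\leq n$ if and only if $Z\tau S^n$, and in that case $Z\tau K$ for every $(n-1)$-connected CW-complex $K$ (\cite{HW}, \cite[Chapter~V]{Hu}).

\item[(F3)] The limit of an inverse sequence of nonempty compact polyhedra is a nonempty compactum. It has dimension $\leq n$ if all the polyhedra do, and it has the shape of a point if all the bonding maps are null-homotopic \cite{MS}.

\item[(F4)] \v Cech cohomology of compact pairs takes inverse limits to direct limits. The group $\cH^m(X,A;\Z)\otimes G$ embeds in $\cH^m(X,A;G)$ (universal coefficients), and the latter is the group of homotopy classes of maps $(X,A)\to(K(G,m),*)$ (\cite{Sp}, \cite{Hb}).

\item[(F5)] (Dold-Thom \cite{DT}, \cite[\S4.K]{Ha}.) For a connected pointed simplicial complex $Y$, the infinite symmetric product $SP^\infty Y$ is homotopy equivalent to the weak product of the complexes $K(H_m(Y),m)$, $m\geq1$. Here $SP^\infty Y$ carries its CW topology, so each compact subset lies in $SP^kY_0=Y_0^k/S_k$ for some $k$ and some finite subcomplex $Y_0$ containing the base point.

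\item[(F6)] (The primary obstruction \cite[Chapter~V]{Wh}.) Let $n\geq2$, let $T$ be an $(n-1)$-connected space, $(S,B)$ a finite CW-pair, and $g:B^{(n+1)}\to T$ a map. There is a class $o(g)\in H^{n+1}(S,B;\pi_n(T))$ that vanishes if and only if $g$ extends over $S^{(n+1)}$. For a cellular map $\vp:(S',B')\to(S,B)$ one has $o(g\circ\vp)=\vp^*o(g)$.
\end{enumerate}
In (F6) the map $g$ need not be defined on all of $B$. Indeed, $o(g)$ is obtained by extending $g|_{B^{(n)}}$ over $S^{(n)}$ and evaluating this extension on the boundaries of the $(n+1)$-cells. The resulting cochain is always a cocycle of $S$, and it vanishes on $B$ because $g$ is defined on $B^{(n+1)}$.

\section{Reduction to Integral Cohomology}

In this section we turn the hypotheses of Theorem~\ref{T} into a statement about integral cohomology. We begin with the well-known countable sum theorem, with its usual proof (compare \cite[Theorem~1.5]{Dr2}).

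\begin{lemma}\label{sum}
Let $K$ be a \emph{CW}-complex. If a compactum $\Ga$ is the union of closed sets $\Ga_1,\Ga_2,\ldots$ with $\Ga_m\tau K$ for all $m$, then $\Ga\tau K$.
\end{lemma}

\noindent\textit{Proof}: Start with a map to $K$ from a closed set $A_0\subset\Ga$. Once it is defined on a closed set $A_{m-1}$, extend it over $A_{m-1}\cup\Ga_m$ using $\Ga_m\tau K$, and then over a closed neighborhood $A_m$ of that union using (F1). The interiors of the $A_m$ increase and cover $\Ga$, so $A_m=\Ga$ for some $m$.\hfill$\square$

\medskip

The next lemma is Theorem~\ref{Dran} in the form we need. Both the result and the idea of using symmetric products are Dranishnikov's. We regard a map to a symmetric product as a multivalued map, and deform it on its graph.

\begin{lemma}\label{SP}
Let $K$ be a connected \emph{CW}-complex, $X$ a compactum with $X\tau K$, and $n\in\N$. Then $\cH^{n+1}(X,A;H_n(K))=0$ for each closed $A\subset X$.
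\end{lemma}

\noindent\textit{Proof}: By (F1) we may take $K$ to be a simplicial complex. Its suspension $\Sigma K$ is the union of two cones $C_+$ and $C_-$ meeting in $K$. Let the base point $*$ be the apex of $C_-$. Since $H_{n+1}(\Sigma K)\cong H_n(K)$, (F5) shows that $K(H_n(K),n+1)$ is a pointed homotopy retract of $SP^\infty\Sigma K$. By (F4), it therefore suffices to show that every map $f:(X,A)\to(SP^\infty\Sigma K,*)$ is homotopic rel $A$ to the constant map $*$.

We have $f(X)\subset SP^kY$ for some $k$ and some finite subcomplex $Y\subset\Sigma K$ containing $*$. Write the points of $SP^kY$ as formal sums, and put
$$\widetilde X=\{(x,y_1,\ldots,y_k)\in X\times Y^k : f(x)=y_1+\cdots+y_k\},$$
$$\Ga=\{(x,y)\in X\times Y : y\text{ is one of the $k$ terms of }f(x)\}.$$
The set $\widetilde X$ is compact, and so is its projection $\Ga$.

We claim that $\Ga\tau K$. (This is an easy case of a theorem on light maps in \cite{DU}.) Fix a metric on $Y$. Let $X_m$ be the set of $x\in X$ such that any two terms of $f(x)$ either coincide or are at least $1/m$ apart. The sets $X_m$ cover $X$, and they are closed, being projections of closed subsets of $\widetilde X$. For each $m$, cover $Y$ by finitely many closed sets $D$ of diameter less than $1/m$. Each of the compacta $\Ga\cap(X_m\times D)$ projects injectively to $X$, so it is homeomorphic to a closed subset of $X$ and has $K$ as an absolute extensor. These countably many compacta cover $\Ga$, and Lemma~\ref{sum} proves the claim.

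Let $q:\Ga\to\Sigma K$ be the map $q(x,y)=y$. By the claim, the restriction of $q$ to $q^{-1}(K)$ extends to a map $q^{-1}(C_+)\to K$. As $C_+$ is contractible, (F1) shows that this map is homotopic to $q|_{q^{-1}(C_+)}$ in $C_+$, rel $q^{-1}(K)$. Thus $q$ is homotopic rel $q^{-1}(C_-)$ to a map into $C_-$. Contracting $C_-$ to its apex, we obtain a homotopy $q_t:\Ga\to\Sigma K$ from $q$ to the constant map $*$ which is stationary on $q^{-1}(*)$. Define
$$f_t(x)=q_t(x,y_1)+\cdots+q_t(x,y_k),\qquad\text{where } f(x)=y_1+\cdots+y_k.$$
This does not depend on the order of the terms. It is continuous in $(x,t)$, because its composition with the quotient map $\widetilde X\times[0,1]\to X\times[0,1]$ is continuous. Clearly $f_0=f$ and $f_1=*$. If $x\in A$, then all terms of $f(x)$ equal $*$, so $f_t(x)=*$ for all $t$.\hfill$\square$

\begin{cor}\label{integral}
Under the hypotheses of Theorem~\ref{T},
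\begin{equation}\tag{$*$}
\cH^{n+1}(B,A;\Z)=0\quad\text{for all closed sets } A\subset B\subset X.
\end{equation}
\end{cor}

\noindent\textit{Proof}: Put $H=\cH^{n+1}(B,A;\Z)$ and $F=G/\Tor G$. We have $B\tau K$, and $H_n(K)\cong G$ by the Hurewicz Theorem (also for $n=1$, as $G$ is abelian). So Lemma~\ref{SP} and (F4) give $H\otimes G=0$, and hence $H\otimes F=0$. The group $F$ is torsion-free, thus flat, so $H'\otimes F=0$ for every subgroup $H'\subset H$. If $H\neq0$, we could take $H'\cong\Z$ or $H'\cong\Z/p$ for some prime $p$, and get $F=0$ or $F/pF=0$. Both contradict $P_G=\PP$.\hfill$\square$

\section{A Cubical Inverse Sequence and an Edwards Type Theorem}\label{cubes}

\noindent\textbf{Notation}: Let $I=[0,1]$, and embed the compactum $X$ in the Hilbert cube $I^\infty$. We write $p_i$ for the projection onto $I^i$, whether from $I^\infty$ or from $I^j$ with $j\geq i$. Divide $I^i$ into cubes of side $2^{-i}$. These closed cubes and all their faces are the \emph{cells} of $I^i$. For $x\in X$, put
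$$C_i(x)=\bigcup\{\sa : \sa\text{ is a cell of }I^i,\ p_i(x)\in\sa\},\qquad P_i=\bigcup_{x\in X}C_i(x).$$
These are subcomplexes of $I^i$. For $j\geq i$, the projection $p_i:I^j\to I^i$ sends each cell into a cell, and the preimage of a subcomplex is a subcomplex. The following properties are immediate.
\begin{enumerate}
\item[(I)] $C_i(x)$ is star-shaped about $p_i(x)$, and hence contractible.
\item[(II)] $p_i(C_j(x))\subset C_i(x)$ for $j\geq i$, and so $p_i(P_j)\subset P_i$.
\item[(III)] Each point of $C_i(x)$ differs from $p_i(x)$ by at most $2^{-i}$ in every coordinate.
\end{enumerate}
For a subcomplex $L\subset P_i$ and $j\geq i$, put
$$L_j=P_j\cap p_i^{-1}(L),\qquad L_\infty=X\cap p_i^{-1}(L).$$
Then $L_j$ is a subcomplex of $P_j$, and $L_j^{(m)}$ denotes its $m$-skeleton.

\begin{lemma}\label{seq}
Fix $i\in\N$.
\begin{enumerate}
\item[(1)] For each subcomplex $L\subset P_i$, the limit of the inverse sequence $(L_j,p_j)_{j\geq i}$ is $L_\infty$.
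\item[(2)] For $k\geq j\geq i$, the projection $p_j:P_k\to P_j$ is homotopic to a cellular map $\vp$, by a homotopy that carries $L_k$ into $L_j$ for every subcomplex $L\subset P_i$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: (1) The limit consists of the points $y\in I^\infty$ with $p_i(y)\in L$ and $p_j(y)\in P_j$ for all $j\geq i$. The second condition holds for all $y\in X$. Conversely, by (III) it makes $y$ a limit of points of $X$, so that $y\in X$.

(2) Let $\rho:I\to I$ round each multiple of $2^{-k}$ down to the nearest multiple of $2^{-j}$, and be linear between consecutive multiples of $2^{-k}$. Put $\vp(y)=(\rho(y_1),\ldots,\rho(y_j))$. This map is cellular, and $\vp(y)$ lies in every cell of $I^j$ that contains $p_j(y)$. Cells are convex, so the straight-line homotopy has the required property.\hfill$\square$

\begin{defi}
Let $L\subset P_i$ be a subcomplex and $j>i$. A map $g:L_j^{(n+1)}\to L^{(n)}$ is a \emph{modification} of $p_i$ if $g(\sa_j^{(n+1)})\subset\sa$ for every cell $\sa$ of $L$.
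\end{defi}

The next statement is a version of Edwards' Theorem \cite[Theorem~4.2]{Wa}. No bound on the dimensions of the $P_i$ is assumed.

\begin{tm}\label{Ed}
Let $n\geq2$, and suppose that $X$ satisfies $(*)$. Then for every $i\in\N$ and every subcomplex $L\subset P_i$, there are $j>i$ and a modification $L_j^{(n+1)}\to L^{(n)}$ of $p_i$.
\end{tm}

\noindent\textit{Proof}: We use induction on the number of cells of $L$, the case $L=\emptyset$ being trivial. Let $\sa$ be a cell of $L$ of largest dimension, and let $M$ be the subcomplex formed by the other cells of $L$. Then $M\cap\sa=\partial\sa$, which is empty if $\sa$ is a vertex. Hence, for all $k\geq i$,
$$L_k=M_k\cup\sa_k,\qquad M_k\cap\sa_k=(\partial\sa)_k.$$
By induction there are $j>i$ and a modification $g:M_j^{(n+1)}\to M^{(n)}$. It restricts to a map
$$h:(\partial\sa)_j^{(n+1)}\to\sa^{(n)}.$$
As the $n$-skeleton of a cube, $\sa^{(n)}$ is $(n-1)$-connected, and $\Lambda=\pi_n(\sa^{(n)})\cong H_n(\sa^{(n)})$ is free abelian of finite rank, possibly zero. So (F6) gives a class
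$$o(h)\in H^{n+1}(\sa_j,(\partial\sa)_j;\Lambda).$$
By Lemma~\ref{seq}(1), (F4) and $(*)$,
$$\varinjlim_k H^{n+1}(\sa_k,(\partial\sa)_k;\Lambda)=\cH^{n+1}(\sa_\infty,(\partial\sa)_\infty;\Lambda)=0.$$
Therefore $p_j^*\,o(h)=0$ in $H^{n+1}(\sa_k,(\partial\sa)_k;\Lambda)$ for some $k\geq j$. With $\vp:P_k\to P_j$ from Lemma~\ref{seq}(2), we get
$$o(h\circ\vp)=\vp^*o(h)=p_j^*\,o(h)=0.$$
Thus $h\circ\vp:(\partial\sa)_k^{(n+1)}\to\sa^{(n)}$ extends to a map $\sa_k^{(n+1)}\to\sa^{(n)}$. This extension and $g\circ\vp:M_k^{(n+1)}\to M^{(n)}$ agree on their common domain, so together they define a map $L_k^{(n+1)}\to L^{(n)}$. It sends $\sa_k^{(n+1)}$ into $\sa$. For each cell $\kappa$ of $M$, it sends $\kappa_k^{(n+1)}$ into $g(\kappa_j^{(n+1)})\subset\kappa$. So it is a modification of $p_i$.\hfill$\square$

\section{Proof of the Main Theorem}

\noindent\textit{Proof of Theorem~\ref{T}}: By Corollary~\ref{integral}, $X$ satisfies $(*)$.

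Suppose first that $n=1$. By $(*)$, the restriction $\cH^1(X;\Z)\to\cH^1(A;\Z)$ is onto for every closed $A\subset X$. Since $S^1$ is a $K(\Z,1)$, (F4) and (F1) give $X\tau S^1$. Hence $\dim X\leq1$, and we take $Z=X$ and $\pi=\mathrm{id}_X$.

Now let $n\geq2$, and use the notation of Section~\ref{cubes}. Applying Theorem~\ref{Ed} repeatedly with $L=P_i$, we obtain indices $r(1)<r(2)<\cdots$ and modifications
$$g_m:P_{r(m+1)}^{(n+1)}\to P_{r(m)}^{(n)},\qquad m\in\N.$$
By (II) and the definition of a modification,
\begin{equation}\tag{$**$}
g_m\bigl(C_{r(m+1)}(x)^{(n+1)}\bigr)\subset C_{r(m)}(x)^{(n)}\quad\text{for all } x\in X.
\end{equation}
Restrict the $g_m$ to the $n$-skeleta, and define
$$W=\lim\bigl(P_{r(m)}^{(n)},g_m\bigr),\qquad Z=\{(x,w)\in X\times W : w_m\in C_{r(m)}(x)\text{ for all }m\}.$$
Let $\pi:Z\to X$ be the projection. The condition $w_m\in C_{r(m)}(x)$ says that one of finitely many closed cells contains both $w_m$ and $p_{r(m)}(x)$. So $Z$ is closed in $X\times W$, and it is a compactum.

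(a) By the definition of $Z$, for each $x\in X$,
$$\pi^{-1}(x)=\{x\}\times\lim\bigl(C_{r(m)}(x)^{(n)},g_m\bigr).$$
The terms of this sequence are nonempty compact polyhedra. By $(**)$, each bonding map factors through the inclusion
$$C_{r(m+1)}(x)^{(n)}\hookrightarrow C_{r(m+1)}(x)^{(n+1)},$$
which is null-homotopic by (I) and cellular approximation. By (F3), $\pi^{-1}(x)$ is nonempty and has the shape of a point. Thus $\pi$ is surjective and cell-like.

(b) Suppose that $(x,w)$ and $(x',w)$ belong to $Z$. By (III), $x$ and $x'$ differ by at most $2^{1-r(m)}$ in each of their first $r(m)$ coordinates. This holds for all $m$, so $x=x'$. Hence the projection $Z\to W$ is an embedding, and $\dim Z\leq\dim W\leq n$ by (F3).

(c) Since $K$ is $(n-1)$-connected, $Z\tau K$ follows from (b) and (F2).\hfill$\square$

\end{document}
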